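\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\tN}{{\tilde N}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\vf}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\begin{center}
{\Large A short derivation of $R$-matrix-valued Lax pairs\\[2mm]
for classical root systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grekov and Zotov extended the D'Hoker--Phong Lax pairs of the elliptic
Calogero--Moser models to matrices whose entries are Baxter--Belavin
$R$-matrices. We obtain these pairs for all classical root systems from one
short calculation, with no division into blocks. The same calculation shows
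that the constraints on the coupling constants and on the size of the
$R$-matrix are necessary. A single formula then decides which pairs satisfy
the quantum Lax equation. It confirms the original statement for ${\rm A}_{N-1}$,
${\rm C}_N$, ${\rm D}_N$ and ${\rm BC}_N$. For ${\rm B}_N$ it shows that the
original statement is false as written. We prove that it becomes true after
an explicit correction vanishing at $\hbar=0$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The elliptic Calogero--Moser model of type ${\rm BC}_N$ \cite{OP} has
canonical brackets $\{p_a,q_b\}=\delta_{ab}$ and the Hamiltonian
$H=\frac12\sum_{a=1}^Np_a^2-U$, where
\begin{equation}\label{U}
U=\tN^2\Big(\nu^2\sum_{a<b}\big(\wp(q_a-q_b)+\wp(q_a+q_b)\big)
+\frac{\mu^2}{2}\sum_a\wp(2q_a)+g^2\sum_a\wp(q_a)\Big).
\end{equation}
The positive integer $\tN$ will be the dimension of a spin space. One sets
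$\mu=0$ for ${\rm B}_N$, $g=0$ for ${\rm C}_N$ and $\mu=g=0$ for ${\rm D}_N$.
For ${\rm A}_{N-1}$ only the terms $\wp(q_a-q_b)$ are kept. Solutions of the
Lax equation with spectral parameter
\begin{equation}\label{Lax}
\{H,\mL(z)\}=[\mL(z),\mM(z)]
\end{equation}
for $\tN=1$ are due to Krichever \cite{Kr} in type A. In the other types they
are due to D'Hoker and Phong \cite{DP}, and require $g(g^2-2\nu^2+\nu\mu)=0$.

Levin, Olshanetsky and Zotov \cite{LOZ} replaced the entries of Krichever's
matrix by the ${\rm GL}_\tN$ Baxter--Belavin $R$-matrix $R^z_{12}(u)$
\cite{BB}, whose definition is recalled in the Appendix. We take from the
literature \cite{Pol,LOZ} its three standard properties, namely the
associative Yang--Baxter equation, unitarity and skew-symmetry:
\begin{gather}
R^z_{12}(u)R^w_{23}(v)=R^w_{13}(u+v)R^{z-w}_{12}(u)+R^{w-z}_{23}(v)R^z_{13}(u+v),
\label{AYBE}\\
R^z_{12}(u)R^z_{21}(-u)=\tN^2\big(\wp(\tN z)-\wp(u)\big),\qquad
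R^z_{12}(u)=-R^{-z}_{21}(-u).\label{unit}
\end{gather}
The pole of $R^z$ at $z=0$ is simple with residue $1$, so
$F^z(u)=\p_uR^z(u)$ is regular there.

Grekov and Zotov \cite{GZ} carried this construction over to the other root
systems. We write all their pairs in one notation, labelling rows and columns
by the weights of the vector representation as in \cite{DP}. The indices
$i,j,k,l$ run over
\[
\{1,\dots,N\}\ \ ({\rm A}_{N-1}),\qquad
\{\pm1,\dots,\pm N\}\ \ ({\rm C}_N,{\rm D}_N),\qquad
\{0,\pm1,\dots,\pm N\}\ \ ({\rm B}_N,{\rm BC}_N),
\]
while $a,b$ always run over $1,\dots,N$. Put $q_{-a}=-q_a$, $q_0=0$, and
extend $p_a$ and $\p_a=\p/\p q_a$ in the same way. Each index has a
\emph{site}, and the quantum space has one tensor factor $\mathbb C^\tN$ per
site. There are two arrangements, which we distinguish by a number $m$:
\begin{itemize}
\item $m=1$ (types A, C, BC): the site of $i$ is $i$;
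\item $m=2$ (types B, D): the site of $i$ is $|i|$.
\end{itemize}
Write $i\sim j$ if the sites coincide. For $i\not\sim j$ the symbols
$R_{ij}$, $F_{ij}$, $F^0_{ij}$, without arguments, stand for $R^z$, $F^z$,
$F^0$ evaluated at $q_i-q_j$ and acting on the sites of $i$ and $j$. The
ansatz is
\begin{equation}\label{LM}
\mL_{ij}=\delta_{ij}\,p_i+g_{ij}R_{ij},\qquad
\mM_{ij}=\delta_{ij}\,d_i+g_{ij}F_{ij}.
\end{equation}
Here the $d_i(q)$ are operators on the quantum space, independent of $z$.
Terms with $i\sim j$ are absent ($g_{ij}=0$). For $i\not\sim j$ we put
$g_{ij}=\mu$ if $j=-i$, $g_{ij}=g$ if $i=0$ or $j=0$, and $g_{ij}=\nu$
otherwise.

The quantum Lax equation is
\begin{equation}\label{qLax}
[\hat H,\hat\mL(z)]=\hbar\,[\hat\mL(z),\mM(z)],\qquad\hbar\neq0,
\end{equation}
where the hat means that $p_i$ is replaced by $\hbar\p_i$.

{\bf The aim of the paper} is a short proof of the main result of
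\cite{GZ} (Proposition 1.1 there), in the following precise form.

\begin{prop}\label{main}
Let $N\ge2$, $\tN\ge2$, $\nu\ne0$, and let $g\neq0$ in types B and BC.
\begin{itemize}
\item[\rm(a)] The pair (\ref{LM}), with $d_i$ given by (\ref{d}) below,
satisfies (\ref{Lax}) without restrictions in type A, and under the following
constraints in the other types:
\[
{\rm C}_N:\ \mu=\nu;\quad\ {\rm BC}_N:\ \mu=\nu,\ g^2=\nu^2;\quad\
{\rm D}_N:\ \tN=2;\quad\ {\rm B}_N:\ \tN=2,\ g^2=2\nu^2.
\]
\item[\rm(b)] These constraints are necessary for any choice of the $d_i$,
except that ${\rm C}_2$ also allows $\mu=-\nu$.
\item[\rm(c)] The pairs from {\rm(a)} satisfy (\ref{qLax}) in types A and D.
In types C and BC they do not, whichever scalar potential is put in place
of $U$.
\item[\rm(d)] In type B the pair from {\rm(a)} does not satisfy
(\ref{qLax}) either, for any scalar potential. It does so after the
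correction (\ref{corr}), which vanishes at $\hbar=0$.
\end{itemize}
\end{prop}

Part (d) departs from \cite{GZ}. It is asserted there (Propositions 1.1 and
3.1) that the substitution $p_i\to\hbar\p_i$ alone suffices for ${\rm B}_N$.
This clause cannot be proved, since the entry (\ref{a0}) contradicts it, and
(d) replaces it. The other clauses are proved in full. The separate result of
\cite{GZ} on interacting tops is not discussed here.

In \cite{GZ} types C and BC come from type A by reduction, and types D and B
are checked block by block. Necessity and the quantum statements are argued
briefly. Chalykh and Matushko \cite{CM} later derived the classical and
quantum pairs of type A from $R$-matrix Dunkl operators. Matushko, Mostovskii
and Zotov \cite{MMZ,MMZ2} built different classical pairs, of size $2N$, for
the Inozemtsev model by means of boundary $K$-matrices.

Our proof uses the same $R$-matrix identities as \cite{LOZ,GZ}. It also uses
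the observation of \cite{GZ} that certain spin terms cancel on the diagonal of
$\mM$. The simplification is to build this cancellation into the definition
of $d_i$, giving the zero weight multiplicity $m$. Then no blocks, reductions
or Dunkl operators are needed. Section \ref{exist} proves (a), and the single
formula (\ref{anom}) proves (c).

\section{Classical root systems}

Write $\mL=P+X$ and $\mM=D+Y$, where $P=\diag(p_i)$ and $D=\diag(d_i)$. We
have $\{H,\mL\}=\diag(\p_iU)+[P,Y]$ and $[P,D]=0$. So (\ref{Lax}) is
equivalent to the momentum-free equation
\begin{equation}\label{star}
[X,\mM]=\diag(\p_iU).
\end{equation}

Apply $\p_v-\p_u$ to (\ref{AYBE}). This operator annihilates functions of
$u+v$, and at $w=z$ we get, for indices on three different sites,
\begin{equation}\label{three}
R_{ik}F_{kj}-F_{ik}R_{kj}=F^0_{kj}R_{ij}-R_{ij}F^0_{ik}.
\end{equation}
Differentiating (\ref{unit}) in $u$ gives
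\begin{equation}\label{two}
R_{ik}F_{ki}-F_{ik}R_{ki}=\tN^2\wp'(q_i-q_k),\qquad F^0_{ik}=F^0_{ki}.
\end{equation}
In all sums below $k$ runs over the indices with $k\not\sim i$ and
$k\not\sim j$. For $i\sim j$ the operators $d_i$ drop out of the commutator:
\begin{equation}\label{same}
[X,\mM]_{ij}=\sum_kg_{ik}g_{kj}\,(R_{ik}F_{kj}-F_{ik}R_{kj}).
\end{equation}
For $i\not\sim j$, (\ref{three}) gives
\begin{equation}\label{diff}
[X,\mM]_{ij}=R_{ij}\Big(g_{ij}d_j-\sum_kg_{ik}g_{kj}F^0_{ik}\Big)
-\Big(g_{ij}d_i-\sum_kg_{ik}g_{kj}F^0_{kj}\Big)R_{ij}.
\end{equation}

\subsection{Existence of the Lax pairs}\label{exist}

Put $n_k=1$ for $k\neq0$ and $n_0=m$, so that the $n_k$ on each site add up
to $m$. The constraints on the couplings in (a) give
\begin{equation}\label{gg}
g_{ik}g_{kj}=\nu\,n_k\,g_{ij}\qquad\text{for $i,j,k$ on three different sites.}
\end{equation}
For $m=2$ we have $\tN=2$, and (\ref{Bax}) shows that
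\begin{equation}\label{sym}
R^z_{12}(u)=R^z_{21}(u),\qquad[R^z_{12}(u),R^z_{12}(v)]=0.
\end{equation}
By (\ref{two}) the function $F^0$ is then even, so $F^0_{-k,-l}=F^0_{kl}$.

Define $d_i$ as the spin exchange operator with the site of $i$
removed:\footnote{This is the diagonal of $\mM$ in \cite{GZ}, including the
term $\nu{\mathcal F}^0$, with the index $a+N$ renamed $-a$ and $2N+1$ renamed
$0$. In types C and BC some arguments of $F^0$ are printed there with the
opposite sign; ours are those produced by the reduction from type A. The
factor $1/2$ in (\ref{U}), omitted there, is forced by the diagonal of
(\ref{star}).}
\begin{equation}\label{d}
d_i=\frac{\nu}{m}\sum_{\{k,l\}}n_kn_l\,F^0_{kl}.
\end{equation}
The sum is over unordered pairs such that $i,k,l$ lie on three different
sites.

\paragraph{Proof of (a).} We check (\ref{star}) for the three kinds of
entries.

\emph{Case $i=j$.} By (\ref{two}), the sum (\ref{same}) equals
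$\tN^2\sum_kg_{ik}^2\,\wp'(q_i-q_k)$. This is $\p_iU$.

\emph{Case $i\sim j$, $i\ne j$.} Here $m=2$ and $j=-i$. By (\ref{sym}) the
summand of (\ref{same}) is
\[
g_{ik}^2\big(R^z(q_i-q_k)F^z(q_i+q_k)-R^z(q_i+q_k)F^z(q_i-q_k)\big),
\]
acting on the sites $|i|$ and $|k|$. It is odd under $k\to-k$, so the sum
vanishes.

\emph{Case $i\not\sim j$.} Let $W$ be the part of (\ref{d}) that involves
neither the site of $i$ nor that of $j$. The rest of $d_i$ is
$\frac\nu m\sum_{l\sim j}n_l\sum_kn_kF^0_{kl}$. The inner sum is the same for
all $l\sim j$: for $m=1$ there is only one such $l$, and for $m=2$ we use
$F^0_{-k,-l}=F^0_{kl}$. Hence
\[
d_i=W+\nu\sum_kn_kF^0_{kj},\qquad\text{and likewise}\qquad
d_j=W+\nu\sum_kn_kF^0_{ik}.
\]
By (\ref{gg}) both brackets in (\ref{diff}) equal $g_{ij}W$. Since $W$ and
$R_{ij}$ act on different sites, $[X,\mM]_{ij}=g_{ij}[R_{ij},W]=0$.
$\blacksquare$

\subsection{Necessity of the constraints}

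\paragraph{Proof of (b).} Assume (\ref{star}) and take the residues at $z=0$
of its off-diagonal entries (\ref{same}) and (\ref{diff}). In both cases we get
\begin{equation}\label{res}
g_{ij}(d_i-d_j)=\sum_kg_{ik}g_{kj}\,(F^0_{kj}-F^0_{ik}),\qquad i\neq j.
\end{equation}

\emph{The size of the $R$-matrix.} Let $m=2$ and $(i,j)=(1,-1)$, so that the
left side is zero. On the right, the terms singular along $u=q_1+q_2=\tau$ are
$\nu^2(F^0_{21}(u)-F^0_{12}(u))$. By (\ref{R}) and (\ref{per}), the coefficient
of $(u-\tau)^{-2}$ in them is
\[
\nu^2\sum_\al\big(e^{-2\pi\imath\al_1/\tN}-e^{2\pi\imath\al_1/\tN}\big)\,
T_\al\otimes T_\al^{-1}.
\]
Its vanishing forces $\tN=2$.

\emph{The couplings.} Take $l=0$ in types B and BC, or $l=2$ in types C and
BC. Fix $\al\ne0$ and expand operators in tensor products of the matrices
$T_\beta$. Let $\langle A\rangle$ be the coefficient in $A$ of
$T_\al\otimes T_\al^{-1}$ on the sites of $1$ and $l$ (with the identity
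elsewhere), divided by the same nonzero coefficient in $F^0_{1l}$. Then
$\langle F^0_{ik}\rangle=1$ if $F^0_{ik}$ acts on these two sites, and
$\langle F^0_{ik}\rangle=0$ otherwise. For $m=2$ this uses that $F^0$ is even.

Apply $\langle\cdot\rangle$ to (\ref{res}). The entry $(1,l)$ gives
$\langle d_1\rangle=\langle d_l\rangle$. For $j\not\sim1,l$ put
$t_j=\langle d_j-d_1\rangle/g_{1l}$. The entries $(1,j)$, $(l,j)$ and $(j,j')$,
where also $j'\not\sim1,l$, give
\[
t_j\,g_{1j}=g_{lj},\qquad t_j\,g_{lj}=m\,g_{1j},\qquad g_{jj'}(t_j-t_{j'})=0.
\]
The choice $l=0$, $j=2$ yields $g^2=m\nu^2$. The choice $l=2$, $j=-1$ yields
$t_{-1}=\mu/\nu=\pm1$. Unless the type is ${\rm C}_2$, one of the indices $j=0$
or $j=3$ is available. For it $t_j=1$ and $t_j=t_{-1}$, so $\mu=\nu$.

Finally, in type ${\rm C}_2$ a change of sign of the basis vectors $\pm2$ of
the auxiliary space reverses $\nu$ and preserves $\mu$. Thus $\mu=-\nu$ reduces
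to (a). $\blacksquare$

\section{Quantum Lax pairs}

\subsection{Direct quantization}

Let $w_i$ be the weight with $q_i=(w_i,q)$, so that $\p_i$ is the derivative
along $w_i$. We have $|w_i|=1$ for $i\neq0$ and $w_0=0$. From now on a prime on
a function of one variable denotes its derivative.

\begin{prop}\label{defect}
For each pair from Proposition \ref{main}{\rm(a)} we have
$\hbar[\hat\mL,\mM]-[\hat H,\hat\mL]=\hbar^2\mA$, where
\begin{equation}\label{anom}
\mA_{ii}=(\p_id_i),\qquad
\mA_{ij}=\tfrac12\big(|w_i|^2-|w_j|^2\big)\,g_{ij}R''_{ij}\quad(i\neq j).
\end{equation}
\end{prop}

\paragraph{Proof.} By (\ref{star}), $\hbar[X,\mM]=\hbar\,\diag(\p_iU)=[\hat
H,\hat P]$, so these two terms cancel. The term $\hbar[\hat P,D]$ gives the
diagonal of $\mA$. The remaining terms are $\hbar[\hat P,Y]-[\hat H,X]$. For
$f=g_{ij}R_{ij}$, a function of $q_i-q_j$, the Leibniz rule gives
\begin{align*}
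\hbar[\hat P,Y]_{ij}&=\hbar^2\big(f'\,(\p_i-\p_j)+(w_i,w_i-w_j)\,f''\big),\\
[\hat H,X]_{ij}&=\hbar^2\big(f'\,(\p_i-\p_j)+\tfrac12|w_i-w_j|^2f''\big).
\end{align*}
Their difference is $\hbar^2\mA_{ij}$. $\blacksquare$

\paragraph{Proof of (c) and of the negative part of (d).} In types A and D all
weights have the same length, and $d_i$ does not depend on $q_{|i|}$. Hence
$\mA=0$.

A change of the scalar potential alters $[\hat H,\hat\mL]$ only on the
diagonal, and only by scalars. In type C the entry $\mA_{11}$ is not a scalar.
Indeed, it contains $\nu\,\p_1F^0_{-1,2}$, and no other term of it acts on both
sites $-1$ and $2$. In types B and BC there is a nonzero off-diagonal entry
\begin{equation}\label{a0}
\mA_{a0}=\tfrac12\,g\,\p_{q_a}^2R^z(q_a).
\end{equation}
So (\ref{qLax}) fails in types C, BC and B for every scalar potential.
$\blacksquare$

\medskip
The criterion used in \cite{GZ} is the vanishing of the diagonal of $\mA$.
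It does hold for ${\rm B}_N$, but it does not detect (\ref{a0}). This term
comes from the zero weight, and it does not occur in the quantum Lax pairs of
\cite{BMS,Ch}, which are built on a single Weyl orbit.

\subsection{${\rm B}_N$ case}

Let $\tN=2$ and $g^2=2\nu^2$. In terms of the Kronecker function (\ref{phi}),
put
\[
\ka(u)=\phi(2z,u)=u^{-1}+\ka_0+\ka_1u+O(u^2).
\]
Define two matrices with scalar entries, $E_{ij}$ being the matrix units:
\[
K=\ka_0E_{00}+\sum_{i\ne0}\ka(q_i)E_{i,-i},\qquad
J=\ka_1E_{00}+\sum_{i\ne0}\big(\ka'(q_i)E_{i,-i}+\wp(q_i)E_{ii}\big).
\]
The correction announced in (d) is
\begin{equation}\label{corr}
\hat\mL\to\hat\mL+\frac\hbar2K,\qquad
\mM\to\mM+\frac\hbar4J,\qquad
U\to U+\frac{3\hbar^2}{8}\sum_a\wp(q_a).
\end{equation}

The function $\phi(2z,u)$ occupies the same position in Takasaki's Lax pair
\cite{Ta}. Identity (\ref{G}) below is a form of the four-term relations used
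for that pair and its $R$-matrix version in \cite{MMZ}; we prove it directly.
The idea behind (\ref{corr}) is to place one particle of such a pair at the
origin, at a special value of the coupling. It is borrowed from Feigin's
restriction of Dunkl operators to mirrors \cite{Fe}.

\paragraph{An identity.} Write $R=R^z$. We claim that
\begin{align}
G(u,v):={}&\ka(u)R'(-u-v)-\ka(-v)R'(u+v)
+\tfrac12\big(\wp(v)-\wp(u)\big)R(u-v)\notag\\
&+\tfrac12\big(\ka'(-v)R(u+v)-\ka'(u)R(-u-v)\big)=0.\label{G}
\end{align}
By linearity we may replace $R$ by one of its components $f=\vf_\al$. Take $z$
and $v$ generic. Under $u\to u+1$ and $u\to u+\tau$ the function $f$ acquires
the factors $\pm1$ and $\pm e^{-2\pi\imath z}$, while $\ka$ acquires $1$ and
$e^{-4\pi\imath z}$. So every term of $G$, as a function of $u$, has the same
factors as $f$.

Modulo periods, poles can occur only at $u=v$, $u=0$ and $u=-v$. The first is
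removed by $\wp(v)-\wp(u)$. At the other two points,
\begin{align*}
G(t,v)&=\frac{f'(-v)}{t}+\frac{f(-v-t)-f(-v+t)}{2t^2}+O(1)=O(1),\\
G(t-v,v)&=\frac{\ka(-v)-\ka(t-v)}{t^2}+\frac{\ka'(-v)}{t}+O(1)=O(1).
\end{align*}
Thus $G/f$ is elliptic with at most one simple pole per period, at the zero of
$f$. It is therefore constant, and it vanishes at the pole $u=0$ of $f$. This
proves (\ref{G}).

The constant term of the Laurent expansion of (\ref{G}) at $v=0$ is
\begin{equation}\label{G0}
G_0(u):=R''(u)+\ka(u)R'(-u)-\ka_0R'(u)
+\tfrac12\big((\ka_1-\wp(u))R(u)-\ka'(u)R(-u)\big)=0.
\end{equation}

\paragraph{End of the proof of (d).} Since $d_i=d_{-i}$, we have $[K,D]=0$. By
Proposition \ref{defect}, after (\ref{corr}) the right side of (\ref{qLax})
minus the left side equals $\frac12\hbar^2S+S_0$, where
\begin{align*}
S&=2\mA+[K,Y]+\tfrac12[X,J],\\
S_0&=\frac{\hbar^2}4[\hat P,J]-\frac\hbar2[\hat H,K]+\frac{\hbar^3}8[K,J]
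-\frac{3\hbar^3}8\sum_{i\neq0}\wp'(q_i)E_{ii}.
\end{align*}
Only entries with $i\not\sim j$ occur in $S$. For $i,j\ne0$, matrix
multiplication and $R_{12}=R_{21}$ give
\[
S_{ij}=\nu\,G(q_i,q_j),\qquad S_{i0}=g\,G_0(q_i),\qquad S_{0j}=-g\,G_0(-q_j).
\]
So $S=0$. Only the entries $(i,\pm i)$ with $i\ne0$ occur in $S_0$. The
derivative of $\ka(u)\ka(-u)=\wp(2z)-\wp(u)$ gives $[K,J]_{ii}=\wp'(q_i)$, and
$[K,J]_{i,-i}=0$ because $\wp$ is even. Therefore
\begin{align*}
(S_0)_{ii}&=\hbar^3\big(\tfrac14+\tfrac18-\tfrac38\big)\wp'(q_i)=0,\\
(S_0)_{i,-i}&=\tfrac14\hbar^3\big(2\ka'(q_i)\p_i+\ka''(q_i)\big)
-\tfrac12\hbar^3\big(\ka'(q_i)\p_i+\tfrac12\ka''(q_i)\big)=0.
\end{align*}
This completes the proof of Proposition \ref{main}. $\blacksquare$

\section{Conclusion}

The classical results all follow from the two formulas (\ref{same}) and
(\ref{diff}), and direct quantization is governed by (\ref{anom}). The table
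collects the outcome.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & sites & couplings & $\tN$ & quantum Lax equation\\
\hline
${\rm A}_{N-1}$ & $N$ & any $\nu$ & any & holds\\
${\rm D}_N$ & $N$ & $\mu=g=0$ & $2$ & holds\\
${\rm B}_N$ & $N+1$ & $\mu=0$, $g^2=2\nu^2$ & $2$ & holds after (\ref{corr})\\
${\rm C}_N$ & $2N$ & $\mu=\nu$, $g=0$ & any & fails\\
${\rm BC}_N$ & $2N+1$ & $\mu=\nu$, $g^2=\nu^2$ & any & fails\\
\hline
\end{tabular}
\end{center}

The proofs of (a) and of Proposition \ref{defect} use only (\ref{AYBE}),
(\ref{unit}), the regularity of $F^z$ at $z=0$ and, for $m=2$, the properties
(\ref{sym}). They therefore apply to the scalar case $\tN=1$ and to
trigonometric and rational $R$-matrices with these properties. For instance,
Yang's $R$-matrix satisfies (\ref{sym}) for every $\tN$.

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\vth$ be the odd Jacobi theta function and $\wp$ the Weierstrass function
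for the lattice $\mathbb Z+\tau\mathbb Z$. The Kronecker function
\begin{equation}\label{phi}
\phi(z,u)=\frac{\vth'(0)\,\vth(z+u)}{\vth(z)\,\vth(u)}
\end{equation}
is symmetric in its arguments. For generic $z$ it has, modulo the lattice, one
simple zero in $u$ and one simple pole, at $u=0$ with residue $1$. It satisfies
\[
\phi(z,u+1)=\phi(z,u),\qquad\phi(z,u+\tau)=e^{-2\pi\imath z}\phi(z,u),\qquad
\phi(z,u)\phi(z,-u)=\wp(z)-\wp(u).
\]

For $\al\in\mathbb Z_\tN\times\mathbb Z_\tN$ put
$T_\al=Q^{\al_1}\Lambda^{\al_2}$, where $Q_{rs}=\delta_{rs}e^{2\pi\imath r/\tN}$
and $\Lambda_{rs}=\delta_{r+1,s}$, with $r,s$ taken modulo $\tN$. These
matrices form a basis of ${\rm Mat}_\tN$, and $T_\al^{-1}$ is proportional to
$T_{-\al}$. The Baxter--Belavin $R$-matrix is
\begin{equation}\label{R}
R^z_{12}(u)=\sum_\al\vf_\al(u)\,T_\al\otimes T_\al^{-1},\qquad
\vf_\al(u)=e^{2\pi\imath\al_2u/\tN}\,
\phi\Big(z+\frac{\al_1+\al_2\tau}{\tN},u\Big).
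\end{equation}
Each $\vf_\al$ has residue $1$ at $u=0$, and
\begin{equation}\label{per}
\vf_\al(u+1)=e^{2\pi\imath\al_2/\tN}\vf_\al(u),\qquad
\vf_\al(u+\tau)=e^{-2\pi\imath(z+\al_1/\tN)}\vf_\al(u).
\end{equation}
For $\tN=2$ each $T_\al$ is proportional to the identity or to a Pauli matrix,
which we denote by $\sigma_\al$. Then
\begin{equation}\label{Bax}
R^z_{12}(u)=\sum_\al\vf_\al(u)\,\sigma_\al\otimes\sigma_\al ,
\end{equation}
and the four operators $\sigma_\al\otimes\sigma_\al$ commute with one another.

\end{document}
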